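\documentclass[12pt]{amsart}

\usepackage[margin=30truemm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{orga}{Organization}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\deldel}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A direct comparison of weighted Mabuchi and Ding functionals]
{A direct comparison of weighted Mabuchi and Ding functionals on Fano manifolds}
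\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura proved that the anticanonical class of a Fano manifold contains a
weighted constant scalar curvature K\"ahler metric exactly when it contains a
soliton for an associated weight, provided that this weight is positive.
We give a short proof of this theorem by deducing the coercivity of the weighted
Ding functional directly from that of the weighted Mabuchi functional.
The deduction consists of choosing an almost minimizer and solving one unweighted
Monge-Amp\`ere equation. It takes the place of the continuity method and of the
minimal model program in the earlier proofs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lahdili \cite{Lah19} defined weighted constant scalar curvature K\"ahler metrics
(weighted CSCK metrics), a class that includes Calabi's extremal metrics.
We study them in the following setting.
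Throughout, $X$ is a Fano manifold of dimension $n$, $T\subset\Aut(X)$ is a maximal
compact torus, and $P_X$ is the canonical moment polytope of $2\pi c_1(X)$.
For smooth functions $v>0$ and $w$ on $P_X$, a $(v,w)$-CSCK metric is a $T$-invariant
solution $\omega\in2\pi c_1(X)$ of the fourth order equation $S_v(\omega)=w(m_\omega)$.
Here $S_v$ is the weighted scalar curvature and $m_\omega$ is the moment map.
We call the pair $(v,w)$ \emph{normalized} if
\begin{equation}\label{normalized}
\int_X v(m_\omega)\,\omega^n=\int_X\omega^n
\quad\text{and}\quad
\int_X\bigl(S_v(\omega)-w(m_\omega)\bigr)v(m_\omega)\,\omega^n=0 .
\end{equation}
These conditions do not depend on $\omega$.

In the anticanonical class one also has the equation $\Ric_g(\omega)=\omega$ for a
weight $g>0$, which is of Monge-Amp\`ere type.
Its solutions are the $g$-solitons of Berman-Witt Nystr\"om \cite{BW14} and
Han-Li \cite{HaLi20}. Affine weights give Mabuchi solitons \cite{Ma01}.
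The two equations generally have different solutions, but
Nakamura showed that they are solvable simultaneously.

\begin{theorem}[{\cite[Theorem 1.2]{Nak26}}]\label{main-theorem}
Let $(v,w)$ be a normalized pair, and suppose that
\begin{equation}\label{def-g}
g(x)=g(v,w)(x):=v(x)\bigl(1+n+\langle(\log v)'(x),x\rangle-w(x)\bigr)
\end{equation}
is positive on $P_X$. Then the following are equivalent.
\begin{enumerate}
\item The class $2\pi c_1(X)$ contains a $T$-invariant $(v,w)$-CSCK metric.
\item The class $2\pi c_1(X)$ contains a $T$-invariant $g$-soliton.
\end{enumerate}
\end{theorem}

The case $v\equiv1$ came first.
Apostolov-Lahdili-Nitta \cite{ALN25} treated it by means of the Yau-Tian-Donaldson
correspondence for solitons \cite{HaLi20} and the minimal model program.
Hisamoto-Nakamura \cite{HN24} then found an analytic proof, which is extended to
general $v$ in \cite{Nak26}.
According to \cite[Remark 1.4]{Nak26}, Apostolov, Lahdili and Nitta obtained
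Theorem \ref{main-theorem} independently; we have not seen that work.

The proof in \cite{Nak26} starts from two general theorems, which characterize
(1) and (2) by the coercivity of the weighted Mabuchi functional $M_{v,w}$ and of the
weighted Ding functional $D_g$, respectively.
Since $M_{v,w}-D_g$ is bounded from below, (2) implies (1).
The difficulty lies in the converse.
Both \cite[Section 1]{HN24} and \cite[Section 4]{Nak26} point out that no direct passage
from the coercivity of $M_{v,w}$ to that of $D_g$ was available, and they construct the
soliton along a continuity path instead.
This requires the solvability of a weighted Monge-Amp\`ere equation at the initial time,
an eigenvalue estimate for openness, a monotonicity formula, an upper bound for
$M_{v,w}$ along the path, and a closedness argument modulo $T^{\mathbb C}$.

\subsection{A comparison of the two functionals}
We provide the direct passage.
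Let $\cH^T$ be the space of $T$-invariant K\"ahler potentials, and let $J_T\geq0$ be the
infimum of Aubin's $J$-functional over $T^{\mathbb C}$-orbits.

\begin{theorem}\label{comparison-theorem}
Let $(v,w)$ and $g$ be as in Theorem \ref{main-theorem}, and let
$0\leq\delta<\min_{P_X}g$.
Then $M_{v,w}-\delta J_T$ is bounded from below on $\cH^T$ if and only if
$D_g-\delta J_T$ is.
\end{theorem}

The difference $M_{v,w}-D_g$ is a relative entropy, up to a constant.
Given any potential $\phi$, we find a \emph{larger} potential $\psi$ at which this
entropy is uniformly bounded, and at which $D_g$ has dropped by a definite multiple of
the gain in Monge-Amp\`ere energy, up to a bounded error.
The inequality $\psi\geq\phi$ makes the weight $g$ and the action of $T^{\mathbb C}$
harmless. The construction of $\psi$ involves no weights, and it relies only on two
classical results: Tian's exponential integrability estimate \cite{Tia87} and Yau's
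existence theorem \cite{Yau78}.

A $g$-soliton is itself a weighted CSCK metric for a pair whose associated weight is $g$.
Theorem \ref{main-theorem} therefore follows from Theorem \ref{comparison-theorem} and
the first of the two general theorems above (Theorem \ref{coercivity}), which we quote
just as \cite{Nak26} does.
The second general theorem and all the steps of the continuity method are no longer needed.

Several ingredients come from earlier work.
The entropy formula for $M_{v,w}-D_g$ is \cite[Proposition 3.3]{Nak26} and goes back to
Ding-Tian \cite{DT92}; we include its short proof.
Relating the Mabuchi and Ding functionals through an auxiliary Monge-Amp\`ere equation is
familiar in the K\"ahler-Einstein case from the Ricci iteration \cite{Rub08} and from
Berman's thermodynamical formalism \cite{Ber13}.
Our use of an almost minimizer is in the spirit of Ekeland's variational
principle \cite{Eke74}.

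\begin{orga}
Section \ref{preliminaries} sets up the two equations, and Section \ref{functionals}
collects elementary properties of the energy functionals.
Section \ref{proofs} reduces Theorems \ref{main-theorem} and \ref{comparison-theorem} to the
construction of $\psi$ and then carries out this construction.
\end{orga}

\section{Preliminaries on weighted CSCK metrics and solitons}\label{preliminaries}

Choose a $T$-invariant K\"ahler form $\omega_0\in2\pi c_1(X)$.
Let $\cH^T$ consist of the smooth $T$-invariant functions $\phi$ with
$\omega_\phi:=\omega_0+\deldel\phi>0$, and put
$\MA(\phi):=\omega_\phi^n/\int_X\omega_0^n$.

A $T$-invariant volume form $\nu$ is a Hermitian metric on $K_X^{-1}$.
The natural lift of the $T$-action to $K_X^{-1}$ determines a moment map for its
curvature $\Ric(\nu)=-\deldel\log\nu$.
Replacing $\nu$ by $e^{-f}\nu$ adds $\deldel f$ to the curvature and adds to the moment map
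a term that depends only on $f$. This term is taken as the moment map of $\deldel f$.
Let $\mu_0$ be the volume form of mass one with $\Ric(\mu_0)=\omega_0$, and set
\begin{equation}\label{def-L}
L(\phi):=-\log\int_Xe^{-\phi}\mu_0
\quad\text{and}\quad
\mu_\phi:=e^{L(\phi)-\phi}\mu_0 .
\end{equation}
Then $\mu_\phi$ is a probability measure with $\Ric(\mu_\phi)=\omega_\phi$.
The corresponding moment map $m_\phi$ is the canonically normalized one, and its image is $P_X$.

\subsection{Weighted CSCK metrics}
Let $v>0$ be a smooth function on $P_X$, and put $\MA_v(\phi):=v(m_\phi)\MA(\phi)$.
For a $T$-invariant $(1,1)$-form $\theta$ with moment map $m_\theta$, and for a
$T$-invariant function $f$, write
\[
\tr_{v,\phi}\,\theta:=\tr_{\omega_\phi}\theta+\langle(\log v)'(m_\phi),m_\theta\rangle
\quad\text{and}\quad
\Delta_{v,\phi}f:=\tr_{v,\phi}(\deldel f).
\]
We use the following standard facts (see \cite{Lah19} and \cite[Appendix A]{DJL24}).
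The operator $\Delta_{v,\phi}$ is symmetric and non-positive with respect to $\MA_v(\phi)$,
its kernel consists of the constants, and along a path in $\cH^T$ one has
\begin{equation}\label{variation-MA}
\frac{d}{dt}\MA_v(\phi)=(\Delta_{v,\phi}\dot\phi)\,\MA_v(\phi).
\end{equation}
In particular the mass of $\MA_v(\phi)$ does not depend on $\phi$.
From now on this mass is one, which is the first condition in \eqref{normalized}.

\begin{definition}
Put $\Ric_v(\omega_\phi):=\Ric(\MA_v(\phi))$ and
$S_v(\phi):=\tr_{v,\phi}\Ric_v(\omega_\phi)$.
We say that $\omega_\phi$ is a \emph{$(v,w)$-CSCK metric} if $S_v(\phi)=w(m_\phi)$, and that it is a
\emph{$v$-soliton} if $\Ric_v(\omega_\phi)=\omega_\phi$.
\end{definition}

These are the conventions of \cite{Nak26}; up to a constant factor, the second weight of
\cite{Lah19, AJL23} is our $vw$.

Define the weighted Ricci potential $\rho_{v,\phi}$ by
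$\mu_\phi=e^{\rho_{v,\phi}}\MA_v(\phi)$.
Then $\Ric_v(\omega_\phi)=\omega_\phi+\deldel\rho_{v,\phi}$, and the same relation holds
for the moment maps. Applying $\tr_{v,\phi}$, we find for any $w$ and $g=g(v,w)$ that
\begin{equation}\label{trace}
S_v(\phi)-w(m_\phi)=\Delta_{v,\phi}\rho_{v,\phi}+\frac{g(m_\phi)}{v(m_\phi)}-1 .
\end{equation}
Integration against $\MA_v(\phi)$ shows that $(v,w)$ is normalized exactly when
$g(m_\phi)\MA(\phi)$ has mass one.

\subsection{Solitons as weighted CSCK metrics}
The next observation is taken from \cite[Proposition 1]{AJL23}.

\begin{lemma}\label{soliton-pair}
Let $(v,w)$ be normalized with $g=g(v,w)>0$, and put
$w_g(x):=n+\langle(\log g)'(x),x\rangle$.
Then $(g,w_g)$ is a normalized pair with $g(g,w_g)=g$, and the $(g,w_g)$-CSCK metrics are
exactly the $g$-solitons.
\end{lemma}

\begin{proof}
The equality $g(g,w_g)=g$ is immediate from \eqref{def-g}.
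Since $\MA_g(\phi)$ has mass one, the pair is normalized.
For this pair, \eqref{trace} reads $S_g(\phi)-w_g(m_\phi)=\Delta_{g,\phi}\rho_{g,\phi}$.
This vanishes if and only if $\rho_{g,\phi}$ is constant, that is,
$\Ric_g(\omega_\phi)=\omega_\phi$.
\end{proof}

\section{Energy functionals}\label{functionals}

For the rest of the article, $(v,w)$ is a normalized pair and $g=g(v,w)>0$.
Maxima and minima of weights are taken over $P_X$.

\subsection{The Monge-Amp\`ere energy}
By \eqref{variation-MA} and the symmetry of $\Delta_{g,\phi}$, there is a unique
functional $E_g$ on $\cH^T$ with $E_g(0)=0$ and
$\frac{d}{dt}E_g(\phi)=\int_X\dot\phi\,\MA_g(\phi)$ along every path.
The weight $1$ gives the usual energy $E$. Put
\[
J(\phi):=\int_X\phi\,\MA(0)-E(\phi)
\quad\text{and}\quad
J_T(\phi):=\inf_{\sigma\in T^{\mathbb C}}J(\sigma[\phi]).
\]
Here $\sigma[\phi]:=h_\sigma+\phi\circ\sigma$, where $h_\sigma$ is a fixed function with
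$\sigma^*\omega_0=\omega_0+\deldel h_\sigma$. Thus $\omega_{\sigma[\phi]}=\sigma^*\omega_\phi$.

\begin{lemma}\label{energy}
Let $\phi,\psi\in\cH^T$ and $u:=\psi-\phi$. Then
\begin{equation}\label{concavity}
\int_Xu\,\MA(\psi)\leq E(\psi)-E(\phi)\leq\int_Xu\,\MA(\phi).
\end{equation}
In particular, $J\geq0$ and $E(\psi)\leq\max_X\psi$. If $\psi\geq\phi$, then also
\begin{gather}
E_g(\psi)-E_g(\phi)\geq(\min g)\bigl(E(\psi)-E(\phi)\bigr),\label{Eg-E}\\
J_T(\phi)\leq J_T(\psi)+E(\psi)-E(\phi).\label{J-J}
\end{gather}
\end{lemma}

\begin{proof}
Put $\phi_t:=\phi+tu$. We have
\begin{equation}\label{segment}
E_g(\psi)-E_g(\phi)=\int_0^1dt\int_Xu\,g(m_{\phi_t})\,\MA(\phi_t),
\end{equation}
and the same formula holds for $E$ with $1$ in place of $g$.
By \eqref{variation-MA}, $\int_Xu\,\MA(\phi_t)$ is non-increasing in $t$.
This gives \eqref{concavity}, and the next two claims follow by taking $\phi=0$.

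Let $u\geq0$. Then \eqref{Eg-E} is clear from \eqref{segment}.
For $\sigma\in T^{\mathbb C}$, a change of variables in \eqref{segment} shows that
$E(\sigma[\psi])-E(\sigma[\phi])=E(\psi)-E(\phi)$.
Since $\sigma[\phi]\leq\sigma[\psi]$, the definition of $J$ gives
$J(\sigma[\phi])\leq J(\sigma[\psi])+E(\psi)-E(\phi)$.
Taking the infimum over $\sigma$ proves \eqref{J-J}.
\end{proof}

\subsection{The Mabuchi and Ding functionals}
The weighted Mabuchi functional \cite{Lah19} is determined by $M_{v,w}(0)=0$ and
\[
\frac{d}{dt}M_{v,w}(\phi)=-\int_X\dot\phi\,\bigl(S_v(\phi)-w(m_\phi)\bigr)\MA_v(\phi).
\]
The weighted Ding functional is $D_g:=L-E_g$. We also need the relative entropy
\[
H_v(\phi):=\int_X\log\frac{\MA_v(\phi)}{\mu_\phi}\,\MA_v(\phi)
=-\int_X\rho_{v,\phi}\,\MA_v(\phi),
\]
which is non-negative by Jensen's inequality.

\begin{proposition}\label{entropy-formula}
On $\cH^T$ we have $M_{v,w}=D_g+H_v-H_v(0)$.
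\end{proposition}

\begin{proof}
Both sides vanish at $0$, so we compare derivatives along a path.
By \eqref{def-L} and \eqref{variation-MA},
$\dot\rho_{v,\phi}=\dot L-\dot\phi-\Delta_{v,\phi}\dot\phi$.
Hence, by \eqref{variation-MA} and the symmetry of $\Delta_{v,\phi}$,
\[
\dot H_v=-\dot L+\int_X\dot\phi\,\bigl(1-\Delta_{v,\phi}\rho_{v,\phi}\bigr)\MA_v(\phi),
\qquad
\dot D_g=\dot L-\int_X\dot\phi\,\frac{g(m_\phi)}{v(m_\phi)}\,\MA_v(\phi).
\]
By \eqref{trace}, the sum of these two expressions is $\dot M_{v,w}$.
\end{proof}

\section{Proof of Theorems \ref{main-theorem} and \ref{comparison-theorem}}\label{proofs}

A functional on $\cH^T$ is called \emph{$T^{\mathbb C}$-coercive} if it is bounded from
below by $\delta J_T-C$ for some constants $\delta>0$ and $C$.
We quote the general existence criterion for weighted CSCK metrics.

\begin{theorem}[\cite{AJL23, DJL24, DJL25, HanLiu25, JP26}]\label{coercivity}
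For any normalized pair $(v,w)$, the class $2\pi c_1(X)$ contains a $T$-invariant
$(v,w)$-CSCK metric if and only if $M_{v,w}$ is $T^{\mathbb C}$-coercive.
\end{theorem}

This criterion holds in every K\"ahler class and makes no reference to solitons.
Remark \ref{references} gives precise sources.

\begin{proof}[Proof of Theorem \ref{main-theorem}, assuming Theorem \ref{comparison-theorem}]
Since $J_T\geq0$, coercivity can be tested with $\delta<\min g$.
By Lemma \ref{soliton-pair}, Theorem \ref{comparison-theorem} applies to both $(v,w)$ and
$(g,w_g)$, with the same Ding functional $D_g$.
Thus $M_{v,w}$ is $T^{\mathbb C}$-coercive if and only if $M_{g,w_g}$ is.
By Theorem \ref{coercivity}, the first condition is equivalent to (1).
By Theorem \ref{coercivity} and Lemma \ref{soliton-pair}, the second is equivalent to (2).
\end{proof}

We turn to Theorem \ref{comparison-theorem}.
By Tian's estimate \cite[Proposition 2.1]{Tia87}, there are constants $\alpha\in(0,1]$ and
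$A>0$ such that
\begin{equation}\label{alpha}
\int_Xe^{-\alpha(\chi-\max_X\chi)}\mu_0\leq A
\quad\text{for all }\chi\in\cH^T .
\end{equation}
The main step is the following statement, in which no weight occurs.
We write $\log^+:=\max\{\log,0\}$.

\begin{theorem}\label{key}
Let $0<\e\leq\alpha$. For every $\phi\in\cH^T$ there is $\psi\in\cH^T$ with $\psi\geq\phi$
such that
\begin{gather}
L(\psi)-L(\phi)\leq\e\bigl(E(\psi)-E(\phi)\bigr)+2,\label{key-L}\\
\int_X\log^+\frac{\MA(\psi)}{\mu_\psi}\,\MA(\psi)\leq\frac4\e .\label{key-H}
\end{gather}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{comparison-theorem}, assuming Theorem \ref{key}]
Proposition \ref{entropy-formula} gives $M_{v,w}\geq D_g-H_v(0)$, which settles one direction.

Conversely, suppose that $M_{v,w}\geq\delta J_T-C_0$, and put
$\e:=\min\{\alpha,\ \min g-\delta\}>0$.
Given $\phi\in\cH^T$, take $\psi$ as in Theorem \ref{key} and put $d:=E(\psi)-E(\phi)$.
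Note that $d\geq0$ by \eqref{concavity}. By \eqref{Eg-E} and \eqref{key-L},
\[
D_g(\phi)\geq D_g(\psi)+(\min g-\e)\,d-2\geq D_g(\psi)+\delta d-2 .
\]
By \eqref{key-H},
\[
H_v(\psi)\leq C_1:=\log\max v+\frac{4\max v}{\e},
\]
so Proposition \ref{entropy-formula} and $H_v(0)\geq0$ give
$D_g(\psi)\geq M_{v,w}(\psi)-C_1$.
Combining these inequalities with \eqref{J-J}, we obtain
\[
D_g(\phi)\geq\delta\bigl(J_T(\psi)+d\bigr)-C_0-C_1-2\geq\delta J_T(\phi)-C_0-C_1-2 .
\]
The constants do not depend on $\phi$.
\end{proof}

It remains to prove Theorem \ref{key}.
We use Yau's theorem \cite[Theorem 4]{Yau78} in the following form.
\emph{Let $(X,\omega)$ be a compact K\"ahler manifold, and let $G(x,t)$ be a smooth function on
$X\times\mathbb R$ with $\partial_tG>0$ and $\int_Xe^{G(x,t_0)}\omega^n=\int_X\omega^n$ for
some $t_0\in\mathbb R$. Then there is a smooth function $u$ with $\omega+\deldel u>0$ and
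$(\omega+\deldel u)^n=e^{G(x,u)}\omega^n$.}
The solution is unique by the maximum principle.

\begin{lemma}\label{step}
For every $\chi\in\cH^T$ there is $\psi\in\cH^T$ such that $\psi>\chi$ and
\begin{equation}\label{step-eq}
\MA(\psi)=(\psi-\chi)\,\mu_\chi .
\end{equation}
\end{lemma}

\begin{proof}
Put $a:=\min_X\bigl(\MA(\chi)/\mu_\chi\bigr)$.
Both measures have mass one, so $0<a\leq1$.
Choose a smooth function $f\colon\mathbb R\to(0,\infty)$ with $f'>0$ and $f(t)=t$ for $t\geq a$.
Yau's theorem, applied with $\omega=\omega_\chi$, $e^{G}=f(t)\mu_\chi/\MA(\chi)$ and $t_0=1$,
gives a solution of $\MA(\chi+u)=f(u)\mu_\chi$.
By uniqueness, $u$ is $T$-invariant.
At a minimum point of $u$ we have $\MA(\chi+u)\geq\MA(\chi)$, and hence $f(u)\geq a=f(a)$ there.
Thus $u\geq a$ on $X$, so that $f(u)=u$. Take $\psi:=\chi+u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Consider the functional $F:=L-\e E$ on the set
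\[
\mathcal K:=\{\chi\in\cH^T\mid\chi\geq\phi\}.
\]
For $\chi\in\mathcal K$ we have $e^{-\chi}\leq e^{-(1-\e)\min_X\phi}e^{-\e\chi}$.
Since \eqref{alpha} remains true with $\e$ in place of $\alpha$, it follows that
\[
L(\chi)\geq\e\max_X\chi+(1-\e)\min_X\phi-\log A .
\]
As $E(\chi)\leq\max_X\chi$, the functional $F$ is bounded from below on $\mathcal K$.
The bound depends on $\phi$, but we only use that it is finite.

Choose $\chi\in\mathcal K$ with $F(\chi)\leq\inf_{\mathcal K}F+1$.
Let $\psi$ be given by Lemma \ref{step}, and put $u:=\psi-\chi>0$.
Then $\psi\in\mathcal K$, and \eqref{step-eq} gives $\int_Xu\,\mu_\chi=1$.
By Jensen's inequality,
\begin{equation}\label{L-step}
0\leq L(\psi)-L(\chi)=-\log\int_Xe^{-u}\mu_\chi\leq\int_Xu\,\mu_\chi=1 .
\end{equation}
Together with the choice of $\chi$ and \eqref{concavity}, this yields
\begin{equation}\label{F-step}
-1\leq F(\psi)-F(\chi)\leq1-\e\int_Xu\,\MA(\psi).
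\end{equation}
Since $u>0$ and $\phi\in\mathcal K$, we get $F(\psi)\leq F(\chi)+1\leq F(\phi)+2$,
which is \eqref{key-L}.

Comparing the two ends of \eqref{F-step} gives $\int_Xu\,\MA(\psi)\leq2/\e$.
On the other hand, by \eqref{step-eq}, \eqref{def-L} and \eqref{L-step},
\[
\frac{\MA(\psi)}{\mu_\psi}=u\,\frac{\mu_\chi}{\mu_\psi}
=u\,e^{u}\,e^{L(\chi)-L(\psi)}\leq e^{2u}.
\]
The integral in \eqref{key-H} is therefore at most $2\int_Xu\,\MA(\psi)\leq4/\e$.
\end{proof}

Theorems \ref{comparison-theorem} and \ref{main-theorem} are now proved.

\begin{remark}\label{references}
Theorem \ref{coercivity} is used in the same generality in \cite{Nak26}.
Some of its sources restrict $w$, so we indicate why every $w$ is covered.

That coercivity implies existence is \cite[Theorem 1.1]{DJL25} for arbitrary $w$ and
log-concave $v$. Log-concavity enters there only through integral Laplacian estimates, and
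these are established for all $v>0$ and all $w$ in \cite[Section 2]{JP26}.
(Measuring coercivity by $d_1$ on normalized potentials, by Aubin's $I$, or by $J$ gives the
same notion.)

That existence implies coercivity is \cite[Theorem 1]{AJL23}, whose hypothesis on the second
weight holds whenever this weight has no zeros.
For general $w$, let $B$ be a curve of genus two with a metric of constant scalar curvature
$-s$, where $s>\max|w|$.
The torus $T$ is still maximal for $X\times B$, and the product of a $(v,w)$-CSCK metric with
the metric of $B$ is a $(v,w-s)$-CSCK metric.
Since $w-s<0$, the functional $M_{v,w-s}$ of $X\times B$ is $T^{\mathbb C}$-coercive.
On potentials pulled back from $X$, this functional and $J_T$ restrict to the functionals
$M_{v,w}$ and $J_T$ of $X$. Hence $M_{v,w}$ is $T^{\mathbb C}$-coercive.
\end{remark}

\end{document}
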